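\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{ithm}{Theorem}
\newtheorem{iprop}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bo}{{\mathcal O}}
\newcommand{\bp}{{\mathcal P}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Over-convergence of formal group exponentials\\ without Witt vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pickett and Thomas extended the exponentials of Dwork and Pulita to the Lubin-Tate formal groups of an arbitrary $p$-adic field. Their main theorem says that the resulting power series are integral and that, when the two uniformising parameters involved are close enough, they are over-convergent and satisfy a first order congruence. Its proof rests on ramified Witt vectors and on Hazewinkel's functional equation lemma.

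We give a short proof which needs neither tool. It consists of an induction on the coefficients of a series in two variables, a one-line modification of a Lubin-Tate series, and a truncation argument. The special values of the series follow from the same induction.
\end{abstract}

\section*{Introduction}

Dwork's exponential $\exp(\gamma(X-X^p))$, where $\gamma^{p-1}=-p$, converges beyond the unit disc, and its value at $1$ is a primitive $p$th root of unity. Analogues for roots of unity of order $p^n$ were found by Matsuda~\cite{Matsuda95}, who proved over-convergence for odd $p$ by estimating coefficients, and by Pulita~\cite{Pulita}, who used Witt vectors and Lubin-Tate groups over $\Q_p$. Richard~\cite{Richard} later reorganised part of Pulita's theory around the kernels of the powers of Frobenius on Witt vectors.

Motivated by questions of Galois module structure, Pickett and Thomas~\cite{PT} carried Pulita's construction over to any finite extension of $\Q_p$. To do so, they replaced the exponential by that of a formal group, and Witt vectors by ramified Witt vectors. A further generalisation, due to Matsuda~\cite{Matsuda19}, is built on a still larger class of Witt rings.

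The aim of this paper is to prove the main theorem of~\cite{PT}, in full generality, assuming only the existence of a Lubin-Tate formal group and of its logarithm.

\bigskip\noindent
{\bf Notation.} Throughout, $K\subset\C_p$ is a finite extension of $\Q_p$, with valuation ring $\bo_K$, maximal ideal $\bp_K$ and residue field $\F_q$. The prime $p$ is arbitrary, and $|\ |$ is the absolute value of $\C_p$. A power series is \textit{over-convergent} if its radius of convergence is strictly greater than~$1$. We write $\bo_K\langle X\rangle$ for the ring of those series in $\bo_K[[X]]$ whose coefficients tend to~$0$, and $f^{(i)}$ for the $i$th iterate of a series $f$ without constant term, with $f^{(0)}(X)=X$.

For a uniformising parameter $\pi$ of $K$, the set of \textit{Lubin-Tate series} for $\pi$ is
$$\mathcal F_\pi=\{P\in\pi X+X^2\bo_K[[X]]\ :\ P(X)\equiv X^q \bmod \pi\}\enspace.$$
A \textit{coherent set of roots} of a Lubin-Tate series $Q$ is a sequence $\{\omega_i\}_{i>0}$ in the open unit disc of $\C_p$ with $\omega_1\neq0$ and $Q(\omega_i)=\omega_{i-1}$ for all $i>0$, where $\omega_0=0$.

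\bigskip\noindent
{\bf Presentation of the paper.} The statement to be proved is \cite[Theorem~1]{PT}, in the following form.

\begin{ithm}[Pickett and Thomas]\label{main}
Let $\pi,\pi'$ be uniformising parameters of $K$, and take $P\in\mathcal F_\pi$ and $Q\in\mathcal F_{\pi'}$. Let $F$ be the Lubin-Tate formal group of $P$ and let $\{\omega_i\}_{i>0}$ be a coherent set of roots of $Q$. For $n\ge1$, put
$$\E_{P,n}^Q(X)=\exp_F\left(\sum_{i=0}^{n-1}\frac{\omega_{n-i}\,(X^{q^i}-X^{q^{i+1}})}{\pi^i}\right)\enspace.$$
\begin{enumerate}
\item We have $\E_{P,n}^Q(X)\in X\bo_K[\omega_n][[X]]$. If $\pi\equiv\pi'\bmod\bp_K^{n+1}$, then this series is over-convergent.
\item The congruence
$$\E_{P,n}^Q(X)\equiv\omega_nX\mod\omega_n^2X\bo_K[\omega_n][[X]]$$
holds if and only if $\pi\equiv\pi'\bmod\bp_K^2$. In particular, it holds if $\pi\equiv\pi'\bmod\bp_K^{n+1}$.
\end{enumerate}
\end{ithm}

In~\cite{PT}, the hypothesis $\pi\equiv\pi'\bmod\bp_K^{n+1}$ is not repeated in the statement of Part~2, but it is used in the proof. The form above gives the exact condition under which the congruence is true.

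The proof has three steps. First, we replace $\omega_{n-i}$ by $Q^{(i)}(T)$, with $T$ a new variable, and expand in powers of $T$. An induction on the exponent of $T$ gives
$$\E_{P,n}^Q(X)=\omega_nh_1(X)+\omega_n^2h_2(X)+\cdots,\qquad h_k\in X\bo_K[[X]]\enspace,$$
with $h_1$ explicit. This settles both the integrality and the congruence. When $\pi'=\pi$, the same induction puts every $h_k$ in $\bo_K\langle X\rangle$, so the series converges on the closed unit disc. Second, if $\pi\equiv\pi'\bmod\bp_K^{n+1}$, we reduce to the case $\pi'=\pi$ by replacing $Q$ with
\begin{equation}\label{Qtilde}
\wt Q=Q+\frac{\pi-\pi'}{(\pi')^{n}}\,Q^{(n)}\enspace,
\end{equation}
which lies in $\mathcal F_\pi$ and agrees with $Q$ at $\omega_1,\dots,\omega_n$. Third, we pass from the closed unit disc to a larger one, using that $\log_F(\E_{P,n}^Q)$ is a polynomial.

For comparison, the proof in~\cite{PT} calls on the functional equation lemma~\cite{Hazewinkel}, the ring of ramified Witt vectors and its Frobenius, a criterion for the valuations of the components of certain Witt vectors, and a decomposition of generalised Artin-Hasse exponentials. It passes through level $n+1$ and treats the congruence by a separate argument. All of this is avoided here.

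Several ingredients of our proof have a history. Specialising a series in two variables at a division point is an idea of Dwork~\cite{Dwork}. The closest precedent is due to Kedlaya \cite[\S9, Lemma~9.4]{Kedlaya}, who studies our two-variable series in the case $K=\Q_p$, $P=Q=(1+X)^p-1$, where it can be written in terms of Artin-Hasse exponentials. Our induction is the successive approximation of Lubin and Tate \cite[Lemma~1]{LT}, with a Frobenius acting on the coefficients as in~\cite{deShalit}; it takes the place of the Dieudonn\'e-Dwork integrality criterion. For the multiplicative group, the third step is a familiar fact about first order $p$-adic differential equations, where exponentiating a small tail is a standard device (see, for example, \cite[\S1]{Pulita}). What we add is the combination of these ideas for an arbitrary Lubin-Tate group, together with the reduction~(\ref{Qtilde}).

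\medskip
The proof also identifies the special values of the series.

\begin{iprop}\label{values}
Assume $\pi\equiv\pi'\bmod\bp_K^{n+1}$, and let $\theta\in T+T^2\bo_K[[T]]$ be the unique series with $P\circ\theta=\theta\circ\wt Q$. If $1\le m\le n$ and $z\in\bo_K$ satisfies $z^q=z$, then
$$\E_{P,m}^Q(z)=[z]_P(\theta(\omega_m))\enspace.$$
\end{iprop}

\noindent
Propositions~1 and~2 of~\cite{PT}, on division points and on the Galois action, are immediate consequences.

\bigskip\noindent
{\bf Organisation of the paper.} Section~\ref{background} collects the facts on formal groups and norms that we use. Section~\ref{series} contains the proof of Theorem~\ref{main}. Proposition~\ref{values} and its consequences are proved in Section~\ref{applications}.

\section{Background}\label{background}

\subsection{Lubin-Tate formal groups}

Fix $P\in\mathcal F_\pi$. By~\cite{LT}, there is exactly one commutative formal group law $F\in\bo_K[[Y,Z]]$ having $P$ as an endomorphism. We write $+_F$ and $-_F$ for its addition and subtraction, both of which are given by series over $\bo_K$. Over $K$, there is exactly one isomorphism $\log_F\in Z+Z^2K[[Z]]$ from $F$ to the additive group \cite[Chap.~IV, \S1]{Frohlich}, and $\exp_F$ is its inverse for composition. In characteristic $0$ the endomorphisms of the additive group are linear, so $\log_F(P(Z))=\pi\log_F(Z)$. Thus
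\begin{equation}\label{exp}
\exp_F(Y+Z)=F(\exp_F(Y),\exp_F(Z))\quad\text{and}\quad \exp_F(\pi Z)=P(\exp_F(Z))\enspace.
\end{equation}

The next lemma is classical (compare \cite[Chap.~8, \S6]{Lang}). We include a proof for completeness.

\begin{lemma}\label{logexp}
The series $\log_F$ converges on the open unit disc. Moreover, $\pi^{-1}\log_F(\pi Z)$ and $\pi^{-1}\exp_F(\pi Z)$ belong to $Z+Z^2\bo_K[[Z]]$.
\end{lemma}

\begin{proof}
Write $\log_F(Z)=\sum_{m\ge1}b_mZ^m$, and let $c_{j,m}\in\bo_K$ be the coefficient of $Z^m$ in $P(Z)^j$. For $m\ge2$, the identity $\log_F\circ P=\pi\log_F$ gives
$$(\pi-\pi^m)\,b_m=\sum_{j<m}c_{j,m}\,b_j\enspace.$$
Since $P(Z)^j\equiv Z^{qj}\bmod\pi$, the element $c_{j,m}$ is divisible by $\pi$ unless $m=qj$. With the valuation normalised by $v(\pi)=1$, induction on $m$ therefore gives $v(b_m)\ge-\log_q m$. This proves the first claim. As $\log_qm\le m-1$, it also shows that $\pi^{-1}\log_F(\pi Z)\in Z+Z^2\bo_K[[Z]]$. This set is a group under composition, so it contains the inverse series $\pi^{-1}\exp_F(\pi Z)$.
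\end{proof}

\subsection{Gauss norms}

For $f=\sum a_mX^m\in\C_p[[X]]$ and $r\ge1$, set $\|f\|_r=\sup_m|a_m|r^m\in[0,\infty]$. This norm is ultrametric and submultiplicative, and if it is finite then $f$ converges for $|x|<r$. Let $f,g\in X\C_p[[X]]$. Bounding a formal composition term by term, and using Lemma~\ref{logexp} for the last two lines, we get:
\begin{align}
\|f\|_r,\ \|g\|_r<1\quad&\Longrightarrow\quad\|f+_Fg\|_r<1\enspace,\label{N1}\\
\|f\|_r<1\quad&\Longrightarrow\quad\|\log_F(f)\|_r<\infty\enspace,\label{N2}\\
\|f\|_r<|\pi|\quad&\Longrightarrow\quad\|\log_F(f)\|_r,\ \|\exp_F(f)\|_r<|\pi|\enspace.\label{N3}
\end{align}

\section{The power series $\E_{P,n}^Q(X)$}\label{series}

\subsection{A series in two variables}

For any uniformising parameter $\pi'$ and any $Q\in\mathcal F_{\pi'}$, we define two elements of $TX\,K[[T,X]]$:
$$L_Q(T,X)=\sum_{i\ge0}\frac{Q^{(i)}(T)\,(X^{q^i}-X^{q^{i+1}})}{\pi^i}\enspace,\qquad H=\exp_F(L_Q)=\sum_{k\ge1}h_k(X)\,T^k\enspace.$$
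Here $h_k\in XK[[X]]$. With $u=\pi'/\pi$, the terms linear in $T$ give
\begin{equation}\label{h1}
h_1(X)=\sum_{i\ge0}u^i(X^{q^i}-X^{q^{i+1}})=X+(u-1)\sum_{i\ge1}u^{i-1}X^{q^i}\enspace.
\end{equation}
For $f\in K[[T,X]]$, write $f^\sigma=f(Q(T),X^q)$. Shifting the index of summation shows that $\pi L_Q=L_Q^\sigma+\pi T(X-X^q)$. Applying $\exp_F$ and using~(\ref{exp}), we obtain
\begin{equation}\label{FE}
P(H)=F(H^\sigma,\varepsilon)\enspace,\qquad\text{where}\quad\varepsilon=\exp_F\big(\pi T(X-X^q)\big)\enspace.
\end{equation}
By Lemma~\ref{logexp}, we have $\varepsilon\in\pi T\,\bo_K[X][[T]]$.

\begin{proposition}\label{key}
Every $h_k$ lies in $\bo_K[[X]]$. If $\pi'=\pi$, then every $h_k$ lies in $\bo_K\langle X\rangle$.
\end{proposition}

\begin{proof}
Let $R=\bo_K\langle X\rangle$ if $\pi'=\pi$, and $R=\bo_K[[X]]$ otherwise. In both cases $R$ is complete for $\|\ \|_1$, is stable under $X\mapsto X^q$, and satisfies $R\cap\pi\bo_K[[X]]=\pi R$. We show that $h_k\in R$ by induction on $k$. For $k=1$, this is read off from~(\ref{h1}).

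Let $k\ge2$, and suppose that $G=\sum_{j<k}h_jT^j$ lies in $TR[[T]]$. As $G$, $G^\sigma$ and $\varepsilon$ are divisible by $T$, we have, modulo $T^{k+1}$,
$$P(H)\equiv P(G)+\pi h_k(X)T^k\quad\text{and}\quad F(H^\sigma,\varepsilon)\equiv F(G^\sigma,\varepsilon)+(\pi')^kh_k(X^q)T^k\enspace.$$
So, by~(\ref{FE}), the series $\pi h_k(X)-(\pi')^kh_k(X^q)$ is the coefficient of $T^k$ in
$$F(G^\sigma,\varepsilon)-P(G)\ \in\ R[[T]]\enspace.$$
Modulo $\pi$, this difference is $G(T^q,X^q)-G(T,X)^q$, which is zero in $\F_q[[T,X]]$. Hence
$$h_k(X)=g(X)+c\,h_k(X^q)\enspace,\qquad\text{with } g\in R \text{ and } c=(\pi')^k/\pi\enspace.$$
Since $h_k(0)=0$, iterating this relation gives $h_k(X)=\sum_{j\ge0}c^jg(X^{q^j})$. Finally, $|c|<1$ because $k\ge2$, so the sum lies in $R$.
\end{proof}

We can now specialise $T$ to any $\omega\in\C_p$ with $|\omega|<1$. Viewed as a series in $X$, the series $L_Q$ has its coefficients in the ring $\bo_K[[T]][1/\pi]$, on which $T\mapsto\omega$ is a homomorphism of $K$-algebras. The coefficient of $X^m$ in $\exp_F(L_Q)$ is a polynomial over $K$ in finitely many of these coefficients. Specialisation therefore commutes with $\exp_F$, that is,
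\begin{equation}\label{special}
\exp_F(L_Q(\omega,X))=\sum_{k\ge1}\omega^kh_k(X)\enspace.
\end{equation}
By Proposition~\ref{key}, the sum on the right converges for $\|\ \|_1$.

\subsection{A criterion for over-convergence}

\begin{lemma}\label{criterion}
Let $E\in X\C_p[[X]]$ have coefficients tending to $0$, with $\|E\|_1<1$. If $\log_F(E)$ is a polynomial, then $E$ is over-convergent.
\end{lemma}

\begin{proof}
Truncate $E$ to a polynomial $B$ with $\|E-B\|_1<|\pi|$, and put
$$M=\log_F(E-_FB)=\log_F(E)-\log_F(B)\enspace.$$
The series $Y-_FZ$ vanishes for $Y=Z$, so it is a multiple of $Y-Z$ in $\bo_K[[Y,Z]]$. Thus $\|E-_FB\|_1<|\pi|$, and~(\ref{N3}) applied to the first expression for $M$ gives $\|M\|_1<|\pi|$.

As $B$ is a polynomial with $\|B\|_1<1$, there is $s>1$ with $\|B\|_s<1$. Then~(\ref{N2}) applied to the second expression for $M$ gives $\|M\|_s<\infty$.

Comparing coefficients, we have $\|M\|_{s^t}\le\|M\|_1^{1-t}\,\|M\|_s^{t}$ for $0<t<1$. Taking $t$ small, we find $r\in(1,s)$ with $\|M\|_r<|\pi|$. Since $E=B+_F\exp_F(M)$, it follows from~(\ref{N3}) and~(\ref{N1}) that $\|E\|_r<1$.
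\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
\textbf{Part 1.} The value $Q^{(i)}(\omega_n)$ is $\omega_{n-i}$ for $i<n$, and $0$ for $i\ge n$. So~(\ref{special}) becomes
\begin{equation}\label{expansion}
\E_{P,n}^Q(X)=\exp_F(L_Q(\omega_n,X))=\sum_{k\ge1}\omega_n^k\,h_k(X)\enspace.
\end{equation}
The ring $\bo_K[\omega_n]$ is finite over $\bo_K$, hence complete. Proposition~\ref{key} thus shows that $\E_{P,n}^Q\in\omega_nX\bo_K[\omega_n][[X]]$. In particular, $\|\E_{P,n}^Q\|_1<1$.

Now assume $\pi\equiv\pi'\bmod\bp_K^{n+1}$, so that $a=(\pi-\pi')/(\pi')^n$ lies in $\bp_K$. The series $\wt Q=Q+aQ^{(n)}$ is congruent to $Q$ modulo $\pi$, and its linear coefficient is $\pi'+a(\pi')^n=\pi$. Hence $\wt Q\in\mathcal F_\pi$. As $Q^{(n)}$ vanishes at $\omega_0,\dots,\omega_n$, the series $\wt Q$ and $Q$ agree at these points, and so $L_{\wt Q}(\omega_m,X)=L_Q(\omega_m,X)$ for $m\le n$. Applying Proposition~\ref{key} and~(\ref{special}) to $\wt Q$ in place of $Q$, we obtain series $\wt h_k\in\bo_K\langle X\rangle$ with
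\begin{equation}\label{expansion2}
\E_{P,m}^Q(X)=\sum_{k\ge1}\omega_m^k\,\wt h_k(X)\qquad(1\le m\le n)\enspace.
\end{equation}
Thus $\E_{P,n}^Q$ is a limit, for $\|\ \|_1$, of series whose coefficients tend to $0$, and so its own coefficients tend to $0$. By definition, $\log_F(\E_{P,n}^Q)$ is a polynomial. Lemma~\ref{criterion} now shows that $\E_{P,n}^Q$ is over-convergent.

\medskip\noindent
\textbf{Part 2.} By~(\ref{expansion}) and~(\ref{h1}), for all choices of $\pi$ and $\pi'$,
$$\E_{P,n}^Q(X)\equiv\omega_nX+\omega_n(u-1)\sum_{i\ge1}u^{i-1}X^{q^i}\mod\omega_n^2X\bo_K[\omega_n][[X]]\enspace.$$
The congruence of the theorem is therefore equivalent to $u-1\in\bo_K\cap\omega_n\bo_K[\omega_n]$. This ideal of $\bo_K$ is proper, as $|\omega_n|<1$. It contains $\pi'$: in $\bo_K[\omega_n]$, the element $\omega_n$ divides $\omega_1=Q^{(n-1)}(\omega_n)$, and $\omega_1$ divides $\pi'$ because $Q(\omega_1)/\omega_1=0$. So the ideal is $\bp_K$, and the condition reads $\pi\equiv\pi'\bmod\bp_K^2$.
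\end{proof}

\begin{remark}
Here is a case where the congruence fails. Take $K=\Q_3$, $P=(1+X)^3-1$, $Q=X^3-3X$ and $n=1$, so that $\omega_1^2=3$. The coefficient of $X^3$ in $\E_{P,1}^Q=\exp(\omega_1(X-X^3))-1$ is $\omega_1^3/6-\omega_1=-\omega_1/2$, which is not divisible by $\omega_1^2$.
\end{remark}

\section{Applications}\label{applications}

In this section we assume $\pi\equiv\pi'\bmod\bp_K^{n+1}$. We use the following facts from \cite[Lemma~1 and Theorem~1]{LT}. For $S\in\mathcal F_\pi$ and $b\in\bo_K$, exactly one series $f\in bT+T^2\bo_K[[T]]$ satisfies $P\circ f=f\circ S$. When $S=P$ this series is written $[b]_P$, and $b\mapsto[b]_P$ is a ring homomorphism from $\bo_K$ to the endomorphisms of $F$, with $[\pi]_P=P$.

\subsection{Special values and division points}

\begin{proof}[Proof of Proposition~\ref{values}]
Written for $\wt Q$, equation~(\ref{FE}) is an identity in $\bo_K\langle X\rangle[[T]]$, so we may put $X=z$ in it. Since $z^q=z$, the term $\varepsilon$ vanishes, and the series $\theta_z(T)=\sum_{k\ge1}\wt h_k(z)T^k$ satisfies $P\circ\theta_z=\theta_z\circ\wt Q$. Its linear coefficient is $z$, because $\wt h_1=X$ by~(\ref{h1}). The series $[z]_P\circ\theta$ has the same two properties, so it equals $\theta_z$. Finally, (\ref{expansion2}) gives $\E_{P,m}^Q(z)=\theta_z(\omega_m)$.
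\end{proof}

\begin{corollary}[{\cite[Proposition~1]{PT}}]\label{division}
Put $x_0=0$, and $x_m=\E_{P,m}^Q(1)$ for $1\le m\le n$. Then $P(x_m)=x_{m-1}$ and $x_1\ne0$, so $x_m$ is a primitive $m$th division point of $P$. When $\pi'=\pi$, the whole sequence $\{\E_{P,m}^Q(1)\}_{m>0}$ is a coherent set of roots of $P$.
\end{corollary}

\begin{proof}
We have $x_m=\theta(\omega_m)$. Hence $P(x_m)=\theta(\wt Q(\omega_m))=x_{m-1}$ and $|x_m|=|\omega_m|$. When $\pi'=\pi$, this applies for every $n$.
\end{proof}

\subsection{Galois action}

The conjugates of $x_n$ over $K$ are the points $[b]_P(x_n)$ with $b\in\bo_K^\times$ \cite[Theorem~2]{LT}. They can all be written in terms of special values.

\begin{corollary}[{\cite[Proposition~2]{PT}}]
If $b=\sum_{i=0}^{n-1}z_i\pi^i$, with $z_i\in\bo_K$ and $z_i^q=z_i$, then
$$[b]_P\big(\E_{P,n}^Q(1)\big)=\E_{P,n}^Q(z_0)+_F\E_{P,n-1}^Q(z_1)+_F\cdots+_F\E_{P,1}^Q(z_{n-1})\enspace.$$
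\end{corollary}

\begin{proof}
Corollary~\ref{division} and Proposition~\ref{values} give $[z_i\pi^i]_P(x_n)=[z_i]_P(x_{n-i})=\E_{P,n-i}^Q(z_i)$. It remains to add these equalities with the law $F$.
\end{proof}

The construction of Galois module generators in \cite[Theorem~2]{PT} uses the series only through the fact that $\E_{P,2}^Q(1)$ is a primitive second division point of $P$. By Corollary~\ref{division}, it is therefore independent of Witt vectors as well.

\end{document}
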